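\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\nn}{\mathbf n}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Diophantine properties of the Laplace spectrum]{Diophantine properties of the
Laplace spectrum of typical domains and metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the small divisors
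$$\ell_1\lambda_{j_1}+\dots+\ell_r\lambda_{j_r},\qquad j_1<\dots<j_r,\quad \ell\in\Z^r\setminus\{0\},$$
formed from the Dirichlet eigenvalues of a domain in $\R^d$, or from the Laplace eigenvalues of a
closed manifold, in any dimension $d\ge2$. We prove that for almost every $C^k$ domain, and for
almost every $C^k$ metric in a conformal class, $k\ge6$, they are bounded below by a power of $j_r$
times the optimal power of $|\ell|$, up to a logarithm. In the $C^\infty$ category the same holds
with any prescribed superpolynomial rate in $j_r$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$. We study the eigenvalue problem
\begin{equation}\label{eq:ev}
-\Delta\vp=\lambda\vp
\end{equation}
in two settings. In each of them the geometry is described by a real function $f$ on a closed
manifold $\Sigma$.
\begin{itemize}
\item[(D)] $\Omega_0\subset\R^d$ is a bounded smooth domain and $\Sigma=\partial\Omega_0$. Fix a
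smooth diffeomorphism $\iota$ of $\Sigma\times\R$ onto a neighborhood of $\Sigma$, with
$\iota(y,0)=y$ and $\iota^{-1}(\Omega_0)=\{(y,s):s<0\}$. Equation \eqref{eq:ev} is posed, with the
Dirichlet condition, in the domain $\Omega_f$ bounded by $\{\iota(y,f(y)):y\in\Sigma\}$. Every
bounded $C^k$ domain is of this form for suitable $\Omega_0$ and $\iota$.
\item[(M)] $(\Sigma,g_0)$ is a closed connected smooth Riemannian manifold of dimension $d$, and
$\Delta$ is the Laplacian of the metric $e^{2f}g_0$.
\end{itemize}
Let $\lambda_1(f)\le\lambda_2(f)\le\cdots$ be the positive eigenvalues, repeated with multiplicity.
A \emph{resonance} is a relation $\ell_1\lambda_{j_1}+\dots+\ell_r\lambda_{j_r}=0$ with
$j_1<\dots<j_r$ and $0\ne\ell\in\Z^r$. A multiple eigenvalue is the simplest example.

By the theorems of Micheletti [Mic], Uhlenbeck [Uh] and Bando, Urakawa [BU], the spectrum is simple
for a residual set of domains or metrics. Privat, Sigalotti [PS] proved that a generic domain has no
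resonances at all; see also [PTZ]. For generic metrics in a conformal class this was proved recently
by F\"urst, Hekkelman, Leimbach [FHL]. These results do not say how close the spectrum comes to a
resonance, and that is the information which averaging and normal form methods require.

Lower bounds are known when the spectrum is essentially explicit. For almost every rectangle the
first $N$ eigenvalues are $\gtrsim N^{-1-\ve}$ apart, see Blomer, Bourgain, Radziwi\l\l, Rudnick
[BBRR], although rectangles are resonant. Small divisors of random Sturm--Liouville operators are
estimated by Bernier, Gr\'ebert [BeG]. In the other direction, Boulard [Bo] showed that generic rough
plane domains have arbitrarily small gaps. We know of no published polynomial lower bound for typical
domains or metrics, even for $\lambda_{j+1}-\lambda_j$. In this paper we prove such bounds for
resonances of all orders.

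\begin{definition}
The spectrum is \emph{Diophantine} if for every $r\ge1$ there are $\gamma,\tau>0$ such that
\begin{equation}\label{eq:dio}
|\ell_1\lambda_{j_1}+\dots+\ell_r\lambda_{j_r}|\ \ge\
\frac{\gamma\,j_r^{-\tau}}{|\ell|^{r-1}\log^2(1+|\ell|)}
\end{equation}
for all $j_1<\dots<j_r$ and all $\ell\in\Z^r\setminus\{0\}$.
\end{definition}

Following Hunt, Sauer, Yorke [HSY], a Borel subset $A$ of $C^k(\Sigma)$, $k\le\infty$, is called
\emph{prevalent} if some compactly supported probability measure gives full mass to every translate
of $A$. Prevalent sets are dense.

\begin{theorem}\label{th:1}
Let $6\le k<\infty$. In both settings {\rm(D)} and {\rm(M)}, the spectrum is Diophantine for a
prevalent set of $f\in C^k(\Sigma)$. Moreover, for a prevalent set of $f$ and for all $r,D\ge1$ there
are $\gamma,\tau>0$ such that
$$|P(\lambda_{j_1},\dots,\lambda_{j_r})|\ge\gamma\,\bigl(j_r\,H(P)\bigr)^{-\tau}$$
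for all $j_1<\dots<j_r$ and all nonzero $P\in\Z[x_1,\dots,x_r]$ of degree at most $D$. Here $H(P)$ is
the largest modulus of a coefficient of $P$.
\end{theorem}

The exponent $r-1$ in \eqref{eq:dio} is optimal by Dirichlet's box principle. We do not determine the
best $\tau$; the value given by the proof grows rapidly with $r$.

The restriction $k<\infty$ cannot be removed. A smooth plane domain with positively curved boundary
has quasimodes of arbitrarily high order, which come in pairs under time reversal. Hence
$\liminf j^{\tau}(\lambda_{j+1}-\lambda_j)=0$ for every $\tau$; see Lazutkin [La] and Shnirelman's
addendum there. The following result is therefore the best possible general statement for smooth $f$.

\begin{theorem}\label{th:2}
Let $\tau(j)\to\infty$, arbitrarily slowly. In both settings, a prevalent $f\in C^\infty(\Sigma)$
satisfies \eqref{eq:dio} for every $r$, with $\tau$ replaced by $\tau(j_r)$ and $\gamma=\gamma(f,r)>0$.
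\end{theorem}

Both theorems come from a bound on the joint law of several eigenvalues. Let $dy$ be the volume
element of $\Sigma$, let $e_1,e_2,\dots$ be a real orthonormal basis of eigenfunctions of the
Laplacian of $\Sigma$, in increasing order, and let $E_L={\rm span}(e_1,\dots,e_L)$. Take
\begin{equation}\label{eq:rand}
f=f_0+\sum_{n\ge1}\alpha_n\omega_ne_n,\qquad \|f_0\|_{C^6}+\sum_{n\ge1}\alpha_n\|e_n\|_{C^6}\le R,
\end{equation}
where $\alpha_n>0$ and the $\omega_n$ are independent and uniformly distributed in $[-1,1]$.

\begin{theorem}\label{th:3}
Given $r,\kappa,R$, there is $C_0$ such that the following holds for every $K\ge2$. If
\begin{equation}\label{eq:wt}
\alpha_n\ge(Kn)^{-\kappa}\qquad\text{for }n\le K^{C_0},
\end{equation}
then there is an event $\mathcal G$ with $\PP(\mathcal G)\ge1-K^{-2}$ such that
$$\PP\bigl(\mathcal G\cap\{(\lambda_{j_1},\dots,\lambda_{j_r})\in B\}\bigr)\le K^{C_0}\mes B$$
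for all $j_1<\dots<j_r\le K$ and all Borel sets $B\subset\R^r$.
\end{theorem}

The proof has to overcome two difficulties. The first is to separate the eigenvalues, since the size
of a cluster is not bounded a priori. We construct variations of $f$ which act on a whole cluster
almost as rank one perturbations. This makes available the estimate of Minami [Min], in the form
given to it by Combes, Germinet, Klein [CGK]. (For level spacing without a rank one structure, at low
energies of random Schr\"odinger operators, see Dietlein, Elgart [DE].)

The second difficulty is to show that $r$ eigenvalues can be moved independently. In setting (D),
Hadamard's formula for a deformation field $V$ and the inner normal $\nn$ reads
$$\dot\lambda_j=\int_{\partial\Omega}(V\cdot\nn)\,\psi_j^2\,dS,\qquad \psi_j=\partial_\nn\vp_j .$$
So we need a polynomial lower bound for $\|\sum c_i\psi_{j_i}^2\|$, uniform in the unit vector $c$.
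We prove that, with high probability,
\begin{equation}\label{eq:idea}
\sum c_i\psi_{j_i}^2\ \text{ is very small}\quad\Longrightarrow\quad
\sum c_i\lambda_{j_i}\psi_{j_i}^2\ \text{ is small},
\end{equation}
and we iterate. For exact relations among squares of eigenfunctions on a closed manifold, this
implication and its iteration are the method of [FHL]. Here it has to be made quantitative, and it
has to be proved on the boundary, where the eigenvalue enters only two orders below the leading term
of the Dirichlet-to-Neumann map. The use of a separation estimate to control eigenfunctions under
variations on a much finer scale, followed by a volume estimate in the space of variations, appears
in Chan [Ch] for quasi-periodic potentials.

Section 2 collects the perturbation formulas, and the eigenvalues are separated in Section 3. In
Section 4 we show that a relation which responds to $r+1$ independent variations is unlikely to hold.
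Such variations are constructed in Section 5 for metrics and in Section 6 for domains. The theorems
are proved in Section 7. General facts on matrices and volumes are in the appendices.

\medskip\noindent{\bf Notation.} Constants $C$ depend only on the setting and on $r,\kappa,R$. They
may change from line to line. The parameter $K$ is at least $2$, and we write
$$A\prec B\quad\text{or}\quad A=\OO(B)\qquad\text{if}\qquad |A|\le K^CB .$$
Such a $C$ never depends on the auxiliary parameters $\ve,\delta,\eta,\rho,\mu$. Probabilistic
statements are made under \eqref{eq:wt}. They use it only for $n\le K^C$, and they are applied finitely
many times with $K$ replaced by a fixed power of $K$. So $C_0$ can be chosen at the end. Deterministic
estimates are uniform for $f$ in a fixed large ball of $C^{11/2}(\Sigma)$.

\section{Eigenvalues and eigenfunctions under a variation}

We first put the two settings in a common form. In (M), let $X=\Sigma$ and $g_f=e^{2f}g_0$. In (D), let
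$X=\overline\Omega_0$ and
$$\Phi_f(\iota(y,s))=\iota\bigl(y,s+\chi_0(s)f(y)\bigr),$$
extended by the identity. Here $\chi_0\in C_c^\infty(\R)$, $\chi_0(0)=1$, and $|\chi_0'|\,|f|\le\frac12$
for all $f$ under consideration. Let $g_f$ be the pull-back of the Euclidean metric by $\Phi_f$. We use
$\Phi_f$ to identify functions on $\overline\Omega_f$ and $\partial\Omega_f$ with functions on $X$ and
$\Sigma$.

In both settings $f\mapsto g_f$ is smooth from $C^1$ to $C^0$. The Laplacian
$\Delta_f:C^{11/2}(X)\to C^{7/2}(X)$ of $g_f$ depends smoothly on $f\in C^{11/2}$. The derivatives of
these maps are bounded on our ball. Let $\vp_j$ be real orthonormal eigenfunctions. The mini-max
principle and Schauder estimates [GT] give
\begin{equation}\label{eq:basic}
\lambda_j\asymp j^{2/d},\qquad\text{and for }j\prec1:\quad\|\vp_j\|_{C^{11/2}}\prec1,\quad
\lambda_j(f+h)-\lambda_j(f)\prec\|h\|_{C^1}.
\end{equation}

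Define functions $\psi_j$ and $m$ on $\Sigma$, and an operator $\cD_{f,\lambda}$, by
\begin{align*}
&{\rm(D)}:&&\psi_j=\partial_\nn\vp_j,&&m\,dy=|\partial_s\iota\cdot\nn|\,dS,&&\cD_{f,\lambda}h=h,\\
&{\rm(M)}:&&\psi_j=\vp_j,&&m\,dy=dV_f,&&\cD_{f,\lambda}h=2\lambda h-\tfrac{d-2}2\Delta_fh .
\end{align*}
Here $\nn$ and $dS$ are the inner unit normal and the area element of $\partial\Omega_f$, and $dV_f$ is
the volume element of $g_f$. Both $m$ and $1/m$ are bounded in $C^4$. For eigenfunctions
$\vp_a,\vp_b$ of $\Delta_f$, put
$$\Gamma_{ab}[h]=\frac d{dt}\Big|_{t=0}\int_X\Bigl(\la d\vp_a,d\vp_b\ra_{g_{f+th}}
-\frac{\lambda_a(f)+\lambda_b(f)}2\,\vp_a\vp_b\Bigr)dV_{f+th}.$$
If $\lambda_a$ is simple, its derivative in the direction $h$ is $\Gamma_{aa}[h]$.

\begin{lemma}\label{lem:first}
For $a,b\prec1$ and $\lambda>0$,
\begin{equation}\label{eq:first}
\Gamma_{ab}[h]=-\int_\Sigma(\cD_{f,\lambda}h)\,\psi_a\psi_b\,m\,dy
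+\OO\bigl((|\lambda_a-\lambda|+|\lambda_b-\lambda|)\|h\|_\infty\bigr).
\end{equation}
Let $J$ be a set of indices $\prec1$ whose eigenvalues lie in an interval of length $K^{-C}$, with $C$
large. Then $\|\sum_{a\in J}z_a\psi_a\|_{L^2}\ge C^{-1}|z|$ for all $z\in\R^J$.
\end{lemma}

\begin{proof}
In (M),
\begin{equation}\label{eq:confvar}
\Gamma_{ab}[h]=\int h\Bigl((d-2)\la d\vp_a,d\vp_b\ra-\tfrac d2(\lambda_a+\lambda_b)\vp_a\vp_b\Bigr)dV_f .
\end{equation}
Substitute $2\la d\vp_a,d\vp_b\ra=(\Delta_f+\lambda_a+\lambda_b)(\vp_a\vp_b)$ and integrate by parts to
get \eqref{eq:first}. The second assertion follows from orthonormality.

In (D), let $V=(\frac d{dt}\Phi_{f+th}|_{t=0})\circ\Phi_f^{-1}$. Then
$$\Gamma_{ab}[h]=\int_{\Omega_f}\Bigl(\bigl(\nabla\vp_a\cdot\nabla\vp_b
-\tfrac{\lambda_a+\lambda_b}2\vp_a\vp_b\bigr)\dv V-\nabla\vp_a\cdot(DV+DV^T)\nabla\vp_b\Bigr).$$
Apply the divergence theorem to $\vp_a\vp_bV$ and to the Rellich field
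$(\nabla\vp_a\cdot\nabla\vp_b)V-(V\cdot\nabla\vp_a)\nabla\vp_b-(V\cdot\nabla\vp_b)\nabla\vp_a$. For any
$C^1$ field $V$, the last integral becomes
$$\int_{\partial\Omega_f}(V\cdot\nn)\psi_a\psi_b\,dS
+\frac{\lambda_a-\lambda_b}2\int_{\Omega_f}V\cdot(\vp_b\nabla\vp_a-\vp_a\nabla\vp_b).$$
Since $(V\cdot\nn)dS=-hm\,dy$, this gives \eqref{eq:first}. For $V(x)=x$ the same identity gives
$\int(x\cdot\nn)\psi_a\psi_b\,dS=-2\lambda_a\delta_{ab}+\OO(|\lambda_a-\lambda_b|)$, which implies the
second assertion.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $J$ be an interval of indices $\prec1$ whose eigenvalues are at distance at least $\eta\in(0,1)$
from the other eigenvalues. Put $\nu_a=(1+\lambda_a(f))^{-1}$. If $\|h\|_{C^1}\le K^{-C}\eta$, with $C$
large, then the numbers $(1+\lambda_a(f+h))^{-1}$, $a\in J$, differ by $\OO(\|h\|_{C^1}^2/\eta)$ from the
ordered eigenvalues of the matrix $\bigl(\nu_a\delta_{ab}-\nu_a\nu_b\Gamma_{ab}[h]\bigr)_{a,b\in J}$.
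\end{lemma}

\begin{proof}
Let $M_h=dV_{f+h}/dV_f$. Let $A_h:H^1_0\to H^{-1}$ represent the Dirichlet form of $g_{f+h}$ with respect
to $dV_f$. The compact self-adjoint operator $\cR_h=M_h^{1/2}(A_h+M_h)^{-1}M_h^{1/2}$ on $L^2(dV_f)$ is
unitarily equivalent to $(1-\Delta_{f+h})^{-1}$. It is a smooth function of $h\in C^1$, with bounded
second derivative. Its derivative at $0$ has matrix elements $-\nu_a\nu_b\Gamma_{ab}[h]$. The numbers
$\nu_a$, $a\in J$, are at distance at least $K^{-C}\eta$ from the rest of the spectrum of $\cR_0$. Apply
Lemma \ref{lem:quad}.
\end{proof}

\begin{definition}
Given indices $j_1<\dots<j_r$, we say that $f$ is \emph{$K$-separated} if $j_r\le K$ and each
$\lambda_{j_i}(f)$ is simple and at distance at least $1/K$ from the other eigenvalues.
\end{definition}

Note that $f$ is then $K'$-separated for all $K'\ge K$. A dot will denote the derivative with respect
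to $f$, in a direction $W$, of a number or of a function on $X$ or $\Sigma$.

\begin{lemma}\label{lem:smooth}
Let $f$ be $K$-separated and $(\lambda,\vp)=(\lambda_{j_i},\vp_{j_i})$. If $v$ vanishes on $\partial X$ and
$(\Delta_f+\lambda)v=F+\beta\vp$ with $\beta\in\R$, then
\begin{equation}\label{eq:res}
\begin{aligned}
|\beta|+\|v\|_{H^1}&\prec\|F\|_{H^{-1}}+|\la v,\vp\ra|,\\
\|v\|_{C^\sigma}&\prec\|F\|_{C^{\sigma-2}}+|\la v,\vp\ra|\qquad(\sigma=\tfrac52,\tfrac{11}2).
\end{aligned}
\end{equation}
On a ball of radius $K^{-C}$ about $f$ in $C^{11/2}$, the pair $(\lambda,\vp)\in\R\times C^{11/2}$ can be
chosen to depend smoothly on $f$, with first and second derivatives $\prec1$. Also
$|\dot\lambda|+\|\dot\vp\|_{C^{5/2}}\prec\|W\|_{C^3}$.
\end{lemma}

\begin{proof}
We have $\beta=-\la F,\vp\ra$, and the $H^1$ bound follows from the spectral theorem. The H\"older bound
follows from it by the Schauder estimate, the term $\lambda\|v\|_{C^{\sigma-2}}$ being absorbed by
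interpolation. Consider the equations $(\Delta_f+\lambda)\vp=0$, $\int\vp^2dV_f=1$. By \eqref{eq:res} their
linearization in $(\lambda,\vp)$ has an inverse of norm $\prec1$, and their derivatives are $\prec1$. So the
second assertion is the implicit function theorem. The last one follows by applying \eqref{eq:res} to
$(\Delta_f+\lambda)\dot\vp=-\dot\Delta_f\vp-\dot\lambda\vp$, since the coefficients of $\Delta_f$ contain at most
two derivatives of $f$.
\end{proof}

\section{Separation of eigenvalues}

In this section we show that the random function \eqref{eq:rand} is separated with high probability.

\begin{prop}\label{prop:gap}
There is $C$ such that $\PP\bigl(\lambda_{j+1}-\lambda_j\le K^{-C}\bigr)\le1/K$ for all $j\le K$.
\end{prop}

\begin{proof}
Let $\ve$ be a small negative power of $K$, to be fixed at the end.

\smallskip\emph{Step 1: the variations.} Take a $K^{-C}$-net $y_1,\dots,y_N$ of $\Sigma$, with $C$ large and
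$N\prec1$. For $x=1,\dots,N$, let $\beta_x\ge0$ be smooth and supported within $\ve$ of $y_x$, with
$\int\beta_x\,dy=1$ and $\|\beta_x\|_{C^4}\prec\ve^{-C}$. Fix a reference function $f^*$. The solution of
$\cD_{f^*,\lambda_j(f^*)}h=\beta_x$ satisfies $\|h\|_{C^4}\prec\ve^{-C}$. In (M) with $d\ge3$ this follows from
the maximum principle and the Schauder estimate, and otherwise it is obvious. By Lemma \ref{lem:approx},
this solution is within $\ve$ in $C^3$ of some
$$h_x\in E_L,\qquad\|h_x\|_{C^3}\le L,\qquad L=\lceil(K/\ve)^C\rceil .$$
Put $\eta=\ve/L$. By \eqref{eq:basic},
\begin{equation}\label{eq:bump}
\|\cD_{f,\lambda_j(f)}h_x-\beta_x\|_\infty\prec\ve\qquad\text{whenever }\|f-f^*\|_{C^{11/2}}\le\eta .
\end{equation}
Let $\delta\le\ve\eta/L^2$. For $t\in[0,\delta]^N$ write $h(t)=\sum t_xh_x$, so that $\|h(t)\|_{C^1}\prec L\delta$.
Call a function \emph{bad} if it has $\lambda_{j+1}-\lambda_j\le\ve\delta$.

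\smallskip\emph{Step 2: for $f$ as in \eqref{eq:bump}, the proportion of $t\in[0,\delta]^N$ for which $f+h(t)$ is
bad is $\prec\ve$.} If $\lambda_{j+1}(f)-\lambda_j(f)>\eta$, there is no such $t$, by \eqref{eq:basic}. Otherwise let
$J\ni j,j+1$ be the maximal interval of indices whose consecutive gaps are at most $\eta$. Since
$\lambda_a\asymp a^{2/d}$, we have $J\subset[1,CK]$. So the eigenvalues in $J$ lie within $\OO(\eta)$ of
$\lambda_j(f)$. Put
$$v_x=\bigl(\nu_a\psi_a(y_x)\,m(y_x)^{1/2}\bigr)_{a\in J}\in\R^J .$$
Then $|v_x|\prec1$. The $\psi_a$ have Lipschitz constants $\prec1$, so Lemma \ref{lem:first} and the choice of
the net give $\sum_xv_xv_x^T\ge K^{-C}$. By \eqref{eq:first} and \eqref{eq:bump},
$$-\nu_a\nu_b\Gamma_{ab}[h_x]=(v_xv_x^T)_{ab}+\OO(\ve).$$
By Lemma \ref{lem:cluster}, the numbers $(1+\lambda_a(f+h(t)))^{-1}$, $a\in J$, differ by $\OO(\ve\delta)$ from the
eigenvalues of
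$$A(t)={\rm diag}(\nu_a)+\sum_xt_xv_xv_x^T .$$
If $f+h(t)$ is bad, two eigenvalues of $A(t)$ are within $\OO(\ve\delta)$ of each other. All eigenvalues of $A(t)$
are within $\OO(\delta)$ of the set $\{\nu_a\}$. So the two lie in one of $\OO(1/\ve)$ fixed intervals of length
$\OO(\ve\delta)$. By Lemma \ref{lem:minami}, each interval accounts for a proportion $\OO(\ve^2)$ of the $t$.

\smallskip\emph{Step 3: averaging.} Fix $\omega_n$ for $n>L$. Divide $[-1,1]^L$ into equal cubes of side
$\sigma\asymp\eta$, so small that $f$ varies by at most $\eta$ in $C^{11/2}$ on each of them. Let $Q$ be one of the
cubes and let $f^*$ correspond to its center. Adding $h(t)$ to $f$ is a translation of $\R^L$. By
\eqref{eq:wt} it moves each coordinate by $\OO(L\delta(KL)^\kappa)$. Choose $\delta=(\ve/K)^C$ so that this is at
most $\ve\sigma/L$. Then the translate of $Q$ covers all of $Q$ except a proportion $\ve$. Hence, for each $t$,
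$$\mes\{\omega\in Q:f\text{ is bad}\}\le\mes\{\omega\in Q:f+h(t)\text{ is bad}\}+\ve\mes Q .$$
Average in $t$, use Step 2, and sum over $Q$. We get $\PP(f\text{ is bad})\le K^C\ve$, with $C$ independent of
$\ve$. Take $\ve$ so that $K^C\ve\le1/K$. Then $\ve\delta$ is a fixed negative power of $K$.
\end{proof}

\section{Elimination of approximate relations}

In Sections 4--6 the indices $j_1<\dots<j_r$ are fixed, and we write $\lambda_i,\vp_i,\psi_i$ for
$\lambda_{j_i},\vp_{j_i},\psi_{j_i}$. For $c\in\R^r$ let $\Lambda c=(\lambda_1c_1,\dots,\lambda_rc_r)$. Define functions
on $\Sigma$ by $S(c)=\sum c_i\psi_i^2$ and
\begin{align*}
&{\rm(D)}:&&T(c)=\tfrac12\sum c_i|\nabla^2\vp_i|^2\Big|_{\partial\Omega_f},&&G(c)=-S(c),\\
&{\rm(M)}:&&T(c)=\sum c_i|d\vp_i|_{g_f}^2,&&G(c)=(d-2)T(c)-d\,S(\Lambda c).
\end{align*}
By \eqref{eq:first} and \eqref{eq:confvar},
\begin{equation}\label{eq:G}
\sum c_i\dot\lambda_i=\int_\Sigma W\,G(c)\,m\,dy .
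\end{equation}

By an \emph{observable} we mean a fixed linear combination $Y(c)$ of $S(c)$, $S(\Lambda c)$ and $T(c)$. It is
linear in $c$ and does not depend on the signs of the $\vp_i$. Let $f$ be $K$-separated and $|c|\le1$. By Lemma
\ref{lem:smooth}, $Y(c)\in C^1(\Sigma)$ depends smoothly on $f$ in a ball of radius $K^{-C}$, with derivatives of
order at most two $\prec1$. Its derivative $\dot Y(c)[W]$, taken at fixed $c$, satisfies
\begin{equation}\label{eq:Ydot}
\|\dot Y(c)[W]\|_\infty\prec\|W\|_{C^3}.
\end{equation}
We extend $\dot\lambda_i$, $\dot\vp_i$ and $\dot Y(c)$ to all $W\in C^3$ by continuity. Put $q=r+1$.

\begin{definition}
$Y(c)$ is \emph{$K$-mobile} at $f$ if there are $W_1,\dots,W_q,Z_1,\dots,Z_q\in C^4(\Sigma)$, of norm at most
$K$, such that
$$\Bigl|\det\Bigl(\int_\Sigma Z_a\,\dot Y(c)[W_b]\,dy\Bigr)_{a,b=1}^q\Bigr|\ge1/K .$$
\end{definition}

A mobile relation imposes $r+1$ conditions on $f$, while $c$ has only $r$ components. This gives the next
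lemma.

\begin{lemma}\label{lem:mobile}
For each observable $Y$ there are $C$ and an event of probability at least $1-1/K$ on which the following
holds for all $|c|\le1$. If $f$ is $K$-separated and $Y(c)$ is $K$-mobile at $f$, then
$\|Y(c)\|_\infty>K^{-C}$.
\end{lemma}

\begin{proof}
Suppose that $f$ is $K$-separated, $Y(c)$ is $K$-mobile and $\|Y(c)\|_\infty\le\delta$. By \eqref{eq:Ydot} and
Lemma \ref{lem:approx}, we may replace $W_a,Z_a$ by elements of $E_L$, $L\prec1$, losing at most half of the
determinant. Expand them in the basis $e_n$. We find indices $n_a,n_a'\le L$ with
$$\Bigl|\det\Bigl(\int e_{n'_a}\dot Y(c)[e_{n_b}]\,dy\Bigr)\Bigr|\ge K^{-C}.$$
Fix a $\delta$-net of the unit ball of $\R^r$ with at most $C\delta^{-r}$ points, and let $c'$ be its point nearest
to $c$. If $\delta$ is a small enough power of $K$, the last bound holds for $c'$ up to a factor $2$. The map
$F=\bigl(\int e_{n_a'}Y(c')\,dy\bigr)_{a=1}^q$ satisfies $|F(f)|\prec\delta$. For fixed $c'$ and $(n_a')$, Lemma
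\ref{lem:vol} shows that all this has probability $\prec\delta^q$. The sum over $c'$ and $(n_a')$ is
$\prec\delta^{q-r}=\delta$. Take $\delta=K^{-C}$ with $C$ large.
\end{proof}

We can now state \eqref{eq:idea} precisely.

\begin{prop}\label{prop:key}
There are $C$ and an event of probability at least $1-1/K$ on which the following holds for all $|c|\le1$,
provided $f$ is $K$-separated:
$$\min\bigl(\|S(c)\|_\infty,\|G(c)\|_\infty\bigr)\le K^{-C}\quad\Longrightarrow\quad\|S(\Lambda c)\|_\infty\le1/K .$$
\end{prop}

The proof occupies the next two sections. Since $K$ may be replaced by a power of $K$, it is enough to obtain
$C/K$ in place of $1/K$ in both places.

\section{Variations of the metric}

In this section we work in setting (M). Norms and inner products are those of $g_f$.

\begin{lemma}\label{lem:M}
Let $Y(c)=T(c)-\beta S(\Lambda c)$ with a fixed $\beta\in\R$. If $f$ is $K$-separated, $|c|\le1$ and
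$\|T(c)\|_\infty\ge1/K$, then $Y(c)$ is $K^C$-mobile at $f$.
\end{lemma}

\begin{proof}
The quadratic form $\mathcal Q(\xi)=T(c)|\xi|^2+(d-2)\sum c_i\la d\vp_i,\xi\ra^2$ has trace $(2d-2)T(c)$. So
$|\mathcal Q(\xi_0)|\ge1/K$ for a unit covector $\xi_0$ at some point $y_0$. In a chart of a fixed finite atlas,
take a linear function $\vartheta$ with $d\vartheta(y_0)=\xi_0$. On a ball of radius $K^{-C}$ about $y_0$, the
function $\mathcal Q_0=\mathcal Q(d\vartheta)/|d\vartheta|^2$ has constant sign and modulus at least $1/(2K)$. Let
$\chi$ be a standard bump function on this ball, and let $W=\chi\cos\mu\vartheta$ with $\mu\ge1$. One integration
by parts shows that
\begin{equation}\label{eq:osc}
\|F\cos\mu\vartheta\|_{H^{-1}}\prec\|F\|_{C^1}/\mu\qquad\text{if }{\rm supp}\,F\subset{\rm supp}\,\chi .
\end{equation}

Drop the index $i$. Differentiating the eigenvalue equation and the normalization, we get
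$$\dv\bigl(\nabla\dot\vp+(d-2)W\nabla\vp\bigr)+\lambda\dot\vp=-(\dot\lambda+d\lambda W)\vp,\qquad
2\la\dot\vp,\vp\ra=-d\int W\vp^2dV_f .$$
Put
$$w=-\frac{d-2}\mu\,\chi\,\frac{\la d\vp,d\vartheta\ra}{|d\vartheta|^2}\,\sin\mu\vartheta .$$
Then $\nabla w+(d-2)W\nabla\vp=(d-2)(\cos\mu\vartheta)\,\chi\nabla^\perp\vp+\OO(1/\mu)$, where $\nabla^\perp\vp$ is the
component of $\nabla\vp$ orthogonal to $\nabla\vartheta$. By this orthogonality,
$\dv\bigl((\cos\mu\vartheta)\chi\nabla^\perp\vp\bigr)=(\cos\mu\vartheta)\dv(\chi\nabla^\perp\vp)$. So \eqref{eq:osc} gives
$$(\Delta_f+\lambda)(\dot\vp-w)=F-\dot\lambda\vp,\qquad\|F\|_{H^{-1}}+|\la\dot\vp-w,\vp\ra|\prec1/\mu .$$
By \eqref{eq:res}, $|\dot\lambda|+\|\dot\vp-w\|_{H^1}\prec1/\mu$. Therefore the derivative of $\lambda\vp^2$ is
$\OO(1/\mu)$ in $L^2$. The derivative of $|d\vp|^2$ is $-2W|d\vp|^2+2\la d\vp,d\dot\vp\ra$. Summing over $i$,
$$\dot Y(c)[W]=-2W\mathcal Q_0+\OO(1/\mu)\qquad\text{in }L^2 .$$
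Now take $W_a=Z_a=\chi\cos(a\mu\vartheta)$ for $a=1,\dots,q$. Using \eqref{eq:osc} again,
$$\int Z_a\dot Y(c)[W_b]\,dy=-\delta_{ab}\int\chi^2\mathcal Q_0\,dy+\OO(1/\mu).$$
The last integral has modulus at least $K^{-C}$. Take for $\mu$ a large power of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in setting {\rm(M)}]
Let $\beta=1$, or $\beta=d/(d-2)$ if $d\ge3$. Apply Lemma \ref{lem:M}, and Lemma \ref{lem:mobile} with a power of
$K$. We find $C_1\ge1$ such that, off an event of probability $2/K$, the inequality
\begin{equation}\label{eq:Msmall}
\|T(c)-\beta S(\Lambda c)\|_\infty\le K^{-C_1}
\end{equation}
implies $\|T(c)\|_\infty<1/K$, and hence $\|S(\Lambda c)\|_\infty\le2/K$.

If $\|G(c)\|_\infty\le K^{-C_1}$ and $d\ge3$, then \eqref{eq:Msmall} holds with $\beta=d/(d-2)$. If $d=2$, then
$G(c)=-2S(\Lambda c)$ and there is nothing to prove. Finally, $\frac12\Delta_fS(c)=T(c)-S(\Lambda c)$, and
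$\|S(c)\|_{C^2}\prec\|S(c)\|_\infty^{1/2}$ by interpolation with $C^4$. So $\|S(c)\|_\infty\le K^{-C}$, with $C$ large,
gives \eqref{eq:Msmall} with $\beta=1$.
\end{proof}

\section{Variations of the boundary}

In this section we work in setting (D), on $\Omega=\Omega_f$. Let $\nabla'$ be the tangential gradient. On
$\partial\Omega$ we have $\nabla\vp_i=\psi_i\nn$ and $\Delta\vp_i=0$. Hence
\begin{equation}\label{eq:hess}
\nabla^2\vp_i=\nn\otimes\nabla'\psi_i+\nabla'\psi_i\otimes\nn+\psi_i\Pi\qquad\text{on }\partial\Omega,
\end{equation}
where the bounded symmetric matrix $\Pi$ depends only on the curvature and has no mixed normal-tangential
entries. For tangent vectors $\theta$ put
$$\Theta(\theta)=\sum c_i(\theta\cdot\nabla'\psi_i)^2 .$$
We use the same letter for the associated bilinear form. By \eqref{eq:hess},
\begin{equation}\label{eq:trace}
{\rm tr}\,\Theta=T(c)-\tfrac12|\Pi|^2S(c).
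\end{equation}
Throughout the section
$$\beta=\frac{d-2}{d-1},\qquad Y(c)=\beta T(c)-S(\Lambda c).$$

\begin{lemma}\label{lem:D}
There is $C$ such that the following holds if $f$ is $K$-separated, $|c|\le1$ and $\|S(c)\|_\infty\le K^{-C}$.
Let $\theta$ be a unit tangent vector at a point $y_0\in\partial\Omega$.
\begin{itemize}
\item[(a)] If $|T(c)-\Theta(\theta)-S(\Lambda c)|\ge1/K$ at $y_0$, then $S(c)$ is $K^C$-mobile.
\item[(b)] If $|Y(c)+\beta\Theta(\theta)|\ge1/K$ at $y_0$, then $Y(c)$ is $K^C$-mobile.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be a small negative power of $K$, to be fixed at the end, and assume $\|S(c)\|_\infty\le\rho^6$. By
interpolation $\nabla'S(c)\prec\rho^3$. So \eqref{eq:hess} gives
\begin{equation}\label{eq:cancel}
\sum c_i\psi_i^2\prec\rho^3,\qquad\sum c_i\psi_i\nabla'\psi_i\prec\rho^3,\qquad
\sum c_i\psi_i\nabla^2\vp_i\prec\rho^3\qquad\text{on }\partial\Omega .
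\end{equation}
Choose Euclidean coordinates $x=(x',x_d)$ with $y_0=0$ and $\nn(0)=\mathbf e=(0,\dots,0,1)$. Let $t(x)$ be the
distance to $\partial\Omega$, and extend $\nn$ as $\nabla t$. Near $0$ we have $|t-x_d|\le C|x|^2$ and
$|\nn-\mathbf e|\le C|x|$ in $\overline\Omega$. Put $p_i=\partial_d\vp_i$. Then $(\Delta+\lambda_i)p_i=0$ in $\Omega$, and
$p_i=(\mathbf e\cdot\nn)\psi_i$ on $\partial\Omega$. By \eqref{eq:hess} and \eqref{eq:cancel},
\begin{equation}\label{eq:pp}
\sum c_i\nabla p_i\otimes\nabla p_i=\sum c_i\nabla'\psi_i\otimes\nabla'\psi_i+\OO(\rho^3)\qquad\text{at }0 .
\end{equation}

\smallskip\emph{Step 1: the variations.} The quantity in the hypothesis of (a), or of (b), has constant sign and
modulus at least $1/(2K)$ for directions within $K^{-C}$ of $\pm\theta$. Take real even functions
$A_1,\dots,A_q\in C_c^\infty(\R^{d-1})$ with disjoint supports, contained in the set where $1\le|\xi|\le2$ and
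$\xi/|\xi|$ is such a direction. We can arrange that $\|A_a\|_{L^2}=1$ and that their derivatives of each fixed
order are $\prec1$. Let $\zeta$ be a smooth cutoff, supported in the unit ball and equal to $1$ near $0$. Put
$$H_a(x)=\rho\,\zeta(x/\sqrt\rho)\int A_a(\xi)\,e^{(i\xi\cdot x'-|\xi|x_d)/\rho}\,d\xi,\qquad U_a=\partial_dH_a .$$
The integral is a real harmonic function, and $x_d\ge-C\rho$ on $\overline\Omega\cap{\rm supp}\,H_a$. Integrating by
parts in $\xi$, we find that for each fixed $\alpha$ and $N$,
\begin{equation}\label{eq:H}
\partial^\alpha H_a\prec\rho^{1-|\alpha|}(1+|x|/\rho)^{-N},\qquad\partial^\alpha\Delta H_a\prec\rho^N
\end{equation}
in $\overline\Omega\cup\{x_d\ge-C\rho\}$. In particular, multiplying a derivative of $H_a$ by $x$, $t$ or
$\nn-\mathbf e$ gains a factor $\rho$. Define $W_a$ and $Z_a$ by
$$W_a=\frac{(\mathbf e\cdot\nn)\,U_a}{|\partial_s\iota\cdot\nn|},\qquad Z_a\,dy=(\mathbf e\cdot\nn)\,U_a\,dS .$$
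Their $C^4$ norms are $\prec\rho^{-4}$, and their $L^1$ norms are $\prec\rho^{d-1}$.

\smallskip\emph{Step 2: the response of an eigenfunction.} Vary $f$ in the direction $W_b$, with deformation field
$V$ as in Lemma \ref{lem:first}. Then $V\prec1$. Drop the index $i$, and let $u=\dot\vp-V\cdot\nabla\vp$ be the
shape derivative. It satisfies
$$(\Delta+\lambda)u=-\dot\lambda\vp,\qquad\int_\Omega u\vp=0,\qquad u=-(V\cdot\nn)\psi=U_bp\ \text{ on }\partial\Omega,$$
and $\dot\lambda\prec\rho^{d-1}$. For $|\alpha|\le2$, the derivative of $\partial^\alpha\vp$, regarded as a function on $X$,
is $\partial^\alpha u+V\cdot\nabla\partial^\alpha\vp$. We claim that
\begin{equation}\label{eq:u}
u=U_bp-t\,\nabla H_b\cdot\nabla p+z,\qquad\|z\|_{C^{5/2}}\prec\rho^{-1/2},\qquad\|z\|_{H^1_0}\prec\rho^{1+d/2}.
\end{equation}
Indeed, $z$ vanishes on $\partial\Omega$. Up to the negligible terms containing $\Delta H_b$,
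\begin{align*}
(\Delta+\lambda)(U_bp)&=2\,\nabla^2H_b(\mathbf e,\nabla p),\\
(\Delta+\lambda)(t\,\nabla H_b\cdot\nabla p)&=2\,\nabla^2H_b(\nn,\nabla p)+2\,\nabla^2p(\nn,\nabla H_b)\\
&\qquad+(\Delta t)\nabla H_b\cdot\nabla p+2t\,\nabla^2H_b:\nabla^2p .
\end{align*}
So $(\Delta+\lambda)z=F-\dot\lambda\vp$ with $|F|+\rho|\nabla F|\prec(1+|x|/\rho)^{-N}$. Hence
$\|F\|_{C^{1/2}}\prec\rho^{-1/2}$. By Hardy's inequality, $\|F\|_{H^{-1}}\le C\|tF\|_{L^2}\prec\rho^{1+d/2}$. Also
$\la z,\vp\ra\prec\rho^{d+1}$, because $\vp\prec t$. Now \eqref{eq:u} follows from \eqref{eq:res}.

\smallskip\emph{Step 3: proof of} (a). On $\partial\Omega$ we have $S(c)=\sum c_i|\nabla\vp_i|^2$. By
\eqref{eq:cancel},
$$\dot S(c)[W_b]=2\sum c_i\psi_i\,\partial_\nn u_i+\OO(\rho^3).$$
Let $Q_i(v,v')=\int_\Omega(\nabla v\cdot\nabla v'-\lambda_ivv')$. Since $(\mathbf e\cdot\nn)\psi_i=p_i$, Green's formula gives
\begin{equation}\label{eq:green}
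\int Z_a\dot S(c)[W_b]\,dy=-2\sum c_iQ_i(U_ap_i,u_i)+\OO(\rho^{d+1}).
\end{equation}
We split $u_i=U_bp_i+(u_i-U_bp_i)$. First, the equation for $p_i$ gives
$$Q_i(U_ap_i,U_bp_i)=\int_\Omega p_i^2\,\nabla U_a\cdot\nabla U_b-\int_{\partial\Omega}U_aU_b\,p_i\,\partial_\nn p_i\,dS .$$
After summation against $c_i$, the boundary terms are $\OO(\rho^{d+2})$ by \eqref{eq:cancel}. Let
$P=\sum c_ip_i^2$. By \eqref{eq:cancel}, $P$ and $\nabla P$ are $\OO(\rho^3)$ on $\partial\Omega$. By interpolation, the
tangential derivatives of $\nabla P$ are $\OO(\rho^{3/2})$ there. Hence
$\nabla^2P(0)=\Delta P(0)\,\mathbf e\otimes\mathbf e+\OO(\rho^{3/2})$. Also
$\Delta P=2\sum c_i(|\nabla p_i|^2-\lambda_ip_i^2)$. Write $T_0,S_0,\Theta_0$ for the values of
$T(c),S(\Lambda c),\Theta$ at $0$. By \eqref{eq:trace}, \eqref{eq:pp} and Taylor's formula,
$$P(x)=(T_0-S_0)\,x_d^2+\OO\bigl((\rho+|x|)^3\bigr).$$
Near $0$, the domain $\Omega$ differs from the half-space only where $|x_d|\le C|x|^2$. Therefore
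\begin{equation}\label{eq:I1}
\sum c_iQ_i(U_ap_i,U_bp_i)=(T_0-S_0)\int_{x_d>0}x_d^2\,\nabla U_a\cdot\nabla U_b+\OO(\rho^{d+1}).
\end{equation}

Next, $u_i-U_bp_i$ vanishes on $\partial\Omega$, so
$$Q_i(U_ap_i,u_i-U_bp_i)=\int_\Omega(t\,\nabla H_b\cdot\nabla p_i-z_i)\,(2\nabla U_a\cdot\nabla p_i+p_i\Delta U_a).$$
The term with $\Delta U_a$ is negligible. By \eqref{eq:u} and Hardy's inequality, the term with $z_i$ is
$\prec\|z_i/t\|_{L^2}\|t\nabla U_a\|_{L^2}\prec\rho^{d+1}$. Using \eqref{eq:pp}, we get
\begin{equation}\label{eq:I2}
\sum c_iQ_i(U_ap_i,u_i-U_bp_i)=2\int_{x_d>0}x_d\,\Theta_0(\nabla_{x'}H_b,\nabla_{x'}U_a)+\OO(\rho^{d+1}).
\end{equation}

In \eqref{eq:I1} and \eqref{eq:I2} the cutoff $\zeta$ can be removed with negligible error. Plancherel's formula
in $x'$ then shows that the two main terms are
$$\tfrac12(2\pi)^{d-1}\rho^d\!\int\! A_aA_b|\xi|\,(T_0-S_0)\,d\xi\quad\text{and}\quad
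-\tfrac12(2\pi)^{d-1}\rho^d\!\int\! A_aA_b|\xi|\,\Theta_0\bigl(\tfrac\xi{|\xi|}\bigr)\,d\xi .$$
Thus \eqref{eq:green} becomes
$$\int Z_a\dot S(c)[W_b]\,dy=-(2\pi)^{d-1}\rho^d\int A_aA_b|\xi|\Bigl(T_0-\Theta_0\bigl(\tfrac\xi{|\xi|}\bigr)-S_0\Bigr)d\xi
+\OO(\rho^{d+1}).$$
The main term is a diagonal matrix whose diagonal entries have modulus at least $\rho^d/(2K)$. If $\rho$ is a
small enough power of $K$, this proves (a).

\smallskip\emph{Step 4: proof of} (b). We have $\dot T(c)[W_b]=\sum c_i\nabla^2\vp_i:\nabla^2u_i+\OO(1)$. Insert
\eqref{eq:u} and use $t=0$ on $\partial\Omega$. This gives
\begin{multline*}
\dot T(c)[W_b]=\sum c_i\Bigl(p_i\nabla^2\vp_i:\nabla^2U_b+2\nabla^2\vp_i(\nabla U_b,\nabla p_i)\\
-2\nabla^2\vp_i(\nn,\nabla^2H_b\nabla p_i)\Bigr)+\OO(\rho^{-1/2}).
\end{multline*}
The first term contributes $\OO(\rho)$ by \eqref{eq:cancel}. In the other two, we replace $\nabla^2\vp_i$,
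$\nabla p_i$ and $\nn$ by their values at $0$. By \eqref{eq:H} the error is $\OO(1)$. Then we apply \eqref{eq:hess},
and discard the terms with an undifferentiated factor $\psi_i$ by \eqref{eq:cancel}. The result is
$$\dot T(c)[W_b]=2T_0\,\partial_d^2H_b-2\,\Theta_0:\nabla^2_{x'}H_b+\OO(\rho^{-1/2}).$$
In the same way, the derivative of $S(\Lambda c)$ is
$$2\sum c_i\lambda_i\psi_i\,\partial_\nn u_i+\OO(1)=2S_0\,\partial_d^2H_b+\OO(\rho^{-1/2}).$$
Integrate against $Z_a\,dy$. Replacing $\partial\Omega$ by the plane $x_d=0$ in the main terms costs
$\OO(\rho^{d-1})$. By Plancherel's formula,
\begin{multline*}
\int Z_a\dot Y(c)[W_b]\,dy\\
=-2(2\pi)^{d-1}\rho^{d-2}\int A_aA_b|\xi|^3\Bigl(\beta T_0+\beta\Theta_0\bigl(\tfrac\xi{|\xi|}\bigr)-S_0\Bigr)d\xi
+\OO(\rho^{d-3/2}).
\end{multline*}
As in Step 3, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in setting {\rm(D)}]
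Here $G(c)=-S(c)$. By Lemma \ref{lem:D}(b) and Lemma \ref{lem:mobile}, there is $C_1\ge1$ such that, off an event
of probability $1/K$,
\begin{equation}\label{eq:Db}
\|S(c)\|_\infty,\ \|Y(c)\|_\infty\le K^{-C_1}\quad\Longrightarrow\quad|Y(c)+\beta\Theta(\theta)|<1/K
\end{equation}
for all unit tangent vectors $\theta$. Now use Lemma \ref{lem:D}(a) and Lemma \ref{lem:mobile} with $K^{C_1+1}$ in
place of $K$. There is $C_2\ge C_1$ such that, off another event of probability $1/K$,
\begin{equation}\label{eq:Da}
\|S(c)\|_\infty\le K^{-C_2}\quad\Longrightarrow\quad|T(c)-\Theta(\theta)-S(\Lambda c)|<K^{-C_1-1}
\end{equation}
for all $\theta$.

Suppose $\|S(c)\|_\infty\le K^{-C_2}$. Average \eqref{eq:Da} over an orthonormal basis of the tangent space and use
\eqref{eq:trace}. If $C_2$ is large, we obtain $\|Y(c)\|_\infty\le K^{-C_1}$. So \eqref{eq:Db} applies. Averaging it in
the same way gives $\|\beta T(c)\|_\infty\le C/K$. Hence $S(\Lambda c)=\beta T(c)-Y(c)$ is bounded by $C/K$.
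\end{proof}

\section{Proof of the main theorems}

We first iterate Proposition \ref{prop:key}, still with fixed indices $j_1<\dots<j_r$.

\begin{lemma}\label{lem:indep}
There are $C$ and an event of probability at least $1-1/K$ on which, if $f$ is $K$-separated, then
$\|G(c)\|_\infty\ge K^{-C}|c|$ for all $c\in\R^r$.
\end{lemma}

\begin{proof}
Fix a large constant $A$. Apply Proposition \ref{prop:key} $r-1$ times, with larger and larger powers of $K$, to the
vectors $\lambda_r^{-l}\Lambda^lc$ for $l=r-2,\dots,0$. We find $C_A$ such that, off an event of probability
$1/(2K)$, every unit vector $c$ with $\|S(c)\|_\infty\le K^{-C_A}$ satisfies
$$\|S(\Lambda^lc)\|_\infty\le K^{-A},\qquad0\le l<r .$$
For such a $c$, choose $i$ with $|c_i|\ge r^{-1/2}$ and let $\pi(x)=\prod_{i'\ne i}(x-\lambda_{i'})$. Then
$$|c_i|\,|\pi(\lambda_i)|\,\|\psi_i\|_\infty^2=\|S(\pi(\Lambda)c)\|_\infty\le K^{C-A},$$
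with $C$ independent of $A$. The left side is at least $C^{-1}K^{1-r}$, by separation and Lemma \ref{lem:first}.
This is impossible if $A$ is large. So $\|S(c)\|_\infty\ge K^{-C}|c|$ for all $c$.

In particular $\|S(\Lambda c)\|_\infty>K^{-C'}$ for unit vectors $c$, with some $C'\ge2$. Apply Proposition
\ref{prop:key} once more, with $K^{C'}$ in place of $K$, to get the lower bound for $G(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Apply Proposition \ref{prop:gap} with $K^4$ in place of $K$, for each $j\le K$. Off an event of probability
$K^{-3}$, the function $f$ is $K_1$-separated for every tuple $j_1<\dots<j_r\le K$, where $K_1=K^C\ge K^{r+3}$.
Apply Lemma \ref{lem:indep} with $K_1$ to each of these at most $K^r$ tuples. Let $\mathcal G$ be the intersection of
all the resulting good events. Then $\PP(\mathcal G)\ge1-2K^{-3}\ge1-K^{-2}$.

Fix a tuple and let $F=(\lambda_{j_1},\dots,\lambda_{j_r})$. On $\mathcal G$, for a unit vector $c$, the function $mG(c)$
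has supremum at least $K^{-C}$ and $C^1$ norm $\prec1$. So its $L^2$ norm is at least $K^{-C}$. Since its $H^1$ norm
is $\prec1$, its projection on $E_L$ has norm at least $K^{-C}$ for some fixed $L\prec1$. By \eqref{eq:G}, the
coordinates of this projection are $c\cdot F'(f)e_n$. Thus all $r$ singular values of the matrix
$(F'(f)e_n)_{n\le L}$ are at least $K^{-C}$. By the Cauchy--Binet formula, one of its $r\times r$ minors has
modulus at least $K^{-C}$. The theorem follows from Lemma \ref{lem:smooth} and Lemma \ref{lem:vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The sets in question are Borel, since each $\lambda_j$ is continuous. Take $\alpha_n=n^{-\kappa}$, with $\kappa$ so
large that $\sum\alpha_n\|e_n\|_{C^k}<\infty$. The law of $\sum\alpha_n\omega_ne_n$ has compact support in $C^k$. Fix
$f_0\in C^k$ and $r$. We must show that the inequalities hold almost surely for the function \eqref{eq:rand}.

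The eigenvalues with index at most $K$ lie in $[0,CK]$. Let $B_K$ be the set of $x\in[0,CK]^r$ such that
$|\ell\cdot x|<K^{-\tau}|\ell|^{1-r}\log^{-2}(1+|\ell|)$ for some $\ell\in\Z^r\setminus\{0\}$. Then
$$\mes B_K\le CK^{r-1-\tau}\sum_{\ell\ne0}|\ell|^{-r}\log^{-2}(1+|\ell|)\le CK^{r-1-\tau}.$$
By Theorem \ref{th:3},
\begin{equation}\label{eq:BC}
\PP\bigl((\lambda_{j_1},\dots,\lambda_{j_r})\in B_K\text{ for some }j_1<\dots<j_r\le K\bigr)\le K^{-2}+CK^{C_0+2r-\tau}.
\end{equation}
For $\tau=C_0+2r+2$ this is summable over the integers $K$. So almost surely the event fails for all $K\ge K_0(f)$.
Taking $K=\max(j_r,K_0)$ gives \eqref{eq:dio}.

For the second assertion we use the Remez inequality of [BrG]. It states that a polynomial $P\ne0$ of degree at
most $D$ on a cube $Q\subset\R^r$ satisfies
$$\mes\{x\in Q:|P(x)|<\delta\sup\nolimits_Q|P|\}\le C_{r,D}\,\delta^{1/D}\mes Q .$$
For nonzero integer polynomials of degree at most $D$, $\sup_{[0,1]^r}|P|$ is bounded below. Hence, for large
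$\tau$, the set of $x\in[0,CK]^r$ with $|P(x)|<(KH(P))^{-\tau}$ for some such $P$ has measure at most
$C_DK^{r-\tau/D}$. Take this set for $B_K$, and argue as before with $\tau$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $C_1\le C_2\le\cdots$ be numbers $\ge1$ such that Theorem \ref{th:3} holds with $C_0=C_l$ for $\kappa=R=l$ and
all $r\le l$. Choose integers $2\le K_1<K_2<\cdots$ with $\tau(K)\ge C_l+2l+2$ for $K\ge K_l$. Let $l(n)$ be the least
$l$ with $n\le K_{l+1}^{C_l}$, and put $\alpha_n=n^{-l(n)}$. Since $l(n)\to\infty$, the law of $\sum\alpha_n\omega_ne_n$
has compact support in $C^\infty$.

Fix $f_0\in C^\infty$ and $r$, and let $R$ be as in \eqref{eq:rand}. Suppose $l\ge\max(r,R)$ and $K_l\le K<K_{l+1}$.
Then $\alpha_n\ge n^{-l}$ for $n\le K^{C_l}$. So \eqref{eq:BC} holds with $C_0=C_l$ and $\tau=\tau(K)$. The constant $C$
there depends only on $r$ and $R$, so the right side is at most $CK^{-2}$. Conclude as in the previous proof.
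\end{proof}

\appendix

\section{Perturbations of symmetric matrices}

The first lemma is the quadratic residual bound of Mathias [Ma]. It passes from matrices to compact operators by
finite rank approximation.

\begin{lemma}\label{lem:quad}
Let $A$ and $E$ be compact and self-adjoint, with $A\ge0$. Let $J$ index a group of consecutive positive eigenvalues
of $A$, at distance at least $\eta$ from the rest of the spectrum. If $\|E\|\le\eta/4$, then the eigenvalues of $A+E$
with indices in $J$ differ by at most $2\|E\|^2/\eta$ from those of the compression of $A+E$ to the spectral
subspace of $A$ belonging to $J$.
\end{lemma}

The second lemma is Minami's estimate, with a frame in place of an orthonormal basis. The proof is that of [CGK].

\begin{lemma}\label{lem:minami}
Let $A$ be a real symmetric matrix and let $\sum_{x=1}^Nv_xv_x^T\ge\theta>0$. Let $t$ be uniformly distributed in
$[0,\delta]^N$. The probability that $A(t)=A+\sum t_xv_xv_x^T$ has at least two eigenvalues in an interval $I$ is at
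most $\bigl(N|I|/(\theta\delta)\bigr)^2$.
\end{lemma}

\begin{proof}
Let $n(t)$ be the number of eigenvalues in $I$, and let $\pi_x(t)=\la v_x,1_I(A(t))v_x\ra$. Then
$n\le\theta^{-1}\sum_x\pi_x$. As $t_x$ runs over $\R$, the ordered eigenvalues increase and, by interlacing, sweep
out intervals with disjoint interiors. For almost every $t_x$, the sum of the velocities of those lying in $I$ is
$\pi_x$. So $\int_\R\pi_x\,dt_x\le|I|$, and $\mathbb E\,n\le N|I|/(\theta\delta)$.

Let $t^x$ be $t$ with $t_x$ replaced by an independent copy. By interlacing, $n(t)-1\le n(t^x)$, and $n(t^x)$ does
not depend on $t_x$. Therefore
$$\mathbb E\,n(n-1)\le\theta^{-1}\sum_x\mathbb E\bigl[\pi_x(t)\,n(t^x)\bigr]\le\frac{N|I|}{\theta\delta}\,\mathbb E\,n .\qedhere$$
\end{proof}

\section{Approximation and volume estimates}

\begin{lemma}\label{lem:approx}
For $0<\ve<\frac12$ there is $L\le\ve^{-C}$ such that every $W\in C^4(\Sigma)$ is within $\ve\|W\|_{C^4}$ of $E_L$ in
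the $C^3$ norm.
\end{lemma}

\begin{proof}
Let $\|W\|_{C^4}=1$, and fix $N$ with $H^{N-1}(\Sigma)\subset C^3(\Sigma)$. Mollification at a scale comparable to $\ve$
gives a function within $\ve/2$ of $W$ in $C^3$, with $H^N$ norm at most $C\ve^{-N}$. By Weyl's law, projecting it on
$E_L$ changes it by at most $C\ve^{-N}L^{-1/\dim\Sigma}$ in $H^{N-1}$.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $q\le r+1$. Let $F$ map an open subset of $C^{11/2}(\Sigma)$ to $\R^q$, and let $\mathcal A$ be an event. Suppose
that for each $f\in\mathcal A$:
\begin{enumerate}
\item $F$ is smooth on the ball of radius $1/K$ about $f$, with first and second derivatives bounded by $K$;
\item $|\det(F'(f)e_{n_1},\dots,F'(f)e_{n_q})|\ge1/K$ for some $n_1,\dots,n_q\le K$.
\end{enumerate}
Then $\PP(\mathcal A\cap\{F\in B\})\prec\mes B$ for every Borel set $B\subset\R^q$.
\end{lemma}

\begin{proof}
There are at most $K^q$ tuples $(n_a)$, so we may assume that one tuple serves for all of $\mathcal A$. Fix the other
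coordinates $\omega_n$, and regard $F$ as a function of $(\omega_{n_1},\dots,\omega_{n_q})\in[-1,1]^q$. By \eqref{eq:wt},
at points of $\mathcal A$ its Jacobian matrix has an inverse of norm $\prec1$. Its second derivatives near these points
are $\prec1$. Divide $[-1,1]^q$ into $\OO(1)$ cubes of side at most $K^{-C}$, with $C$ large. On each cube which meets
$\mathcal A$, the map $F$ is injective and its Jacobian determinant has modulus at least $K^{-C}$. So the preimage of $B$
in that cube has measure $\prec\mes B$. Sum over the cubes and integrate in the remaining coordinates.
\end{proof}

\begin{thebibliography}{BBRR}

\bibitem[BU]{BU} S. Bando and H. Urakawa, \emph{Generic properties of the eigenvalue of the Laplacian for compact
Riemannian manifolds}, T\^ohoku Math. J. \textbf{35} (1983), 155--172.

\bibitem[BeG]{BeG} J. Bernier and B. Gr\'ebert, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy
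space}, J. \'Ec. polytech. Math. \textbf{9} (2022), 681--745.

\bibitem[BBRR]{BBRR} V. Blomer, J. Bourgain, M. Radziwi\l\l\ and Z. Rudnick, \emph{Small gaps in the spectrum of the
rectangular billiard}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 1283--1300.

\bibitem[Bo]{Bo} V. Boulard, \emph{Generic failure of uniform separation in planar Dirichlet spectra},
arXiv:2607.26224.

\bibitem[BrG]{BrG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables},
Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem[Ch]{Ch} J. Chan, \emph{Method of variations of potential of quasi-periodic Schr\"odinger equations},
Geom. Funct. Anal. \textbf{17} (2008), 1416--1478.

\bibitem[CGK]{CGK} J.-M. Combes, F. Germinet and A. Klein, \emph{Generalized eigenvalue-counting estimates for the
Anderson model}, J. Stat. Phys. \textbf{135} (2009), 201--216.

\bibitem[DE]{DE} A. Dietlein and A. Elgart, \emph{Level spacing and Poisson statistics for continuum random
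Schr\"odinger operators}, J. Eur. Math. Soc. \textbf{23} (2021), 1257--1293.

\bibitem[FHL]{FHL} O. F\"urst, E.-M. Hekkelman and M. Leimbach, \emph{Generic properties of the Laplace spectrum and
eigenfunctions}, arXiv:2610.40859.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order},
Springer-Verlag, 2001.

\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on
infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem[La]{La} V. F. Lazutkin, \emph{KAM Theory and Semiclassical Approximations to Eigenfunctions}, with an
addendum by A. I. Shnirelman, Springer-Verlag, 1993.

\bibitem[Ma]{Ma} R. Mathias, \emph{Quadratic residual bounds for the Hermitian eigenvalue problem}, SIAM J. Matrix
Anal. Appl. \textbf{19} (1998), 541--550.

\bibitem[Mic]{Mic} A. M. Micheletti, \emph{Perturbazione dello spettro dell'operatore di Laplace, in relazione ad una
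variazione del campo}, Ann. Scuola Norm. Sup. Pisa \textbf{26} (1972), 151--169.

\bibitem[Min]{Min} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding
model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem[PS]{PS} Y. Privat and M. Sigalotti, \emph{The squares of the Laplacian-Dirichlet eigenfunctions are
generically linearly independent}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 794--805.

\bibitem[PTZ]{PTZ} Y. Privat, E. Tr\'elat and E. Zuazua, \emph{Spectral shape optimization for the Neumann traces of
the Dirichlet-Laplacian eigenfunctions}, arXiv:1809.05316.

\bibitem[Uh]{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976),
1059--1078.

\end{thebibliography}
\end{document}
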